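\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\btb}{\bar{\boldsymbol{t}}}
\newcommand{\bx}{\boldsymbol{x}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
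\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness of Darboux transformations]{Completeness of Darboux transformations for the extended bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Darboux transformations turn any tau-function of the extended bigraded Toda hierarchy into any other, exactly on a given bounded interval and to a given order in all times, including the logarithmic ones. The eigenvalues can be prescribed, and the number of steps is optimal up to a constant factor. We also find a closed formula for a tau-function of the Lax operator $\La^k+\La^{-m}$. It follows that every tau-function is a limit of solitons, obtained from this one by vertex operators.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The \emph{extended bigraded Toda hierarchy} (EBTH) of G. Carlet \cite{Car06} describes isospectral deformations of a difference operator
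\[
L=\La^k+u_{k-1}\La^{k-1}+\dots+u_{-m}\La^{-m},\qquad \La=e^{\pd_s}.
\]
Besides the flows inherited from the 2D Toda hierarchy, it has a series of logarithmic flows, which require $s$ to be a continuous variable. The case $k=m=1$ is the extended Toda hierarchy \cite{CDZ04}. The EBTH governs the Gromov--Witten theory of the projective line with two orbifold points \cite{MT08,CvdL13}.

\emph{Darboux transformations} of $L$ that respect the logarithmic flows were constructed by Carlet \cite{Car03} for $k=m=1$, and by C. Li and T. Song \cite{LS16} in general. B. Bakalov and A. Yadavalli \cite{BY18} proved that the transformation defined by a convergent wave function acts on the tau-function as a vertex operator $\Gamma_\pm(z)$, and they deduced generalized Fay identities. Without the logarithmic flows, the link between Darboux transformations of band matrices and vertex operators goes back to M. Adler and P. van Moerbeke \cite{AvM98}. Determinant formulas for arbitrary eigenfunctions of the 2D Toda and modified Toda hierarchies are given in \cite{WCC24,GWZC26}.

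These works construct new solutions from old ones, but do not determine which solutions can be reached. A product of the operators $\Gamma_\pm(z_i)$ only translates the variables and multiplies by the exponential of a linear form, so it never changes a constant Lax operator. Linear combinations of vertex operators are therefore needed. One also needs a tau-function to start from, and finding it for $L=\La^k+\La^{-m}$ is posed as an open problem in \cite[Section 6]{BY18}.

Our main result is that \emph{every solution can be reached from every other}. We consider tau-functions that are smooth in $s\in\R$ and formal in the times, and we make no convergence assumption on the wave functions. Given two of them, $\tau$ and $\tau'$, we find eigenfunctions $\phi_1,\dots,\phi_M$ of $\tau$ such that, after an explicit normalization and up to a factor invisible in the wave functions,
\[
\tau\cdot\det\bigl(\phi_i(s+j-1)\bigr)_{i,j=1}^M
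\]
\emph{coincides} with $\tau'$ for $|s|\le r$, to order $J$ in all times (Theorem \ref{tmain}). The eigenvalues can be any distinct numbers chosen in advance. It suffices to take $M$ of size $C(r+J)$, where $C$ depends only on $k$ and $m$, and no slower growth is possible.

We also solve the problem of \cite{BY18} mentioned above, by writing a Gaussian tau-function $\tau_0$ for $L=\La^k+\La^{-m}$ (Theorem \ref{tvac}). Together, the two results characterize the tau-functions of the EBTH as the limits of the \emph{solitons} obtained from $\tau_0$ by linear combinations of $\Gamma_+$ and $\Gamma_-$ (Theorem \ref{tsol}). To our knowledge, these statements are new for all $k$ and $m$.

We use the familiar interpretation of Darboux transformations as rational loops; see C.-L. Terng and K. Uhlenbeck \cite{TU00}. The additional difficulty here is that the loop must depend smoothly and periodically on $s$, while its determinant has fixed zeros. Limits of multi-soliton potentials for the KdV equation were studied by V. Marchenko \cite{Mar91}, and jet approximation by finite-gap solutions of some other systems appears in \cite{QS26}. For Gaussian tau-functions of the KP hierarchy and solitons built on them, see A. Nakayashiki \cite{Nak20}.

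The paper is organized as follows. Section \ref{s2} fixes our conventions for the EBTH. In Section \ref{s3}, we adapt the known determinant formulas to arbitrary eigenfunctions of the EBTH. In Section \ref{s4}, we prove the main theorem and the lower bound on the number of steps. Section \ref{s5} deals with $\tau_0$ and the density of solitons. Some open questions are collected in Section \ref{s6}.

\section{Review of the extended bigraded Toda hierarchy}\label{s2}

This section recalls the EBTH in the notation of \cite{Tak10,BY18}. We fix integers $k,m\ge1$ and put $N=k+m$.

\subsection{Spaces of functions and operators}

The \emph{times} are $\bt=(t_n)$, $\btb=(\bar t_n)$, $\bx=(x_n)$, where $n\ge1$. We give $t_n,\bar t_n,x_n$ the degree $n$, and work in the ring
\[
\F=C^\infty(\R,\C)[[\bt,\btb,\bx]].
\]
The value of $f\in\F$ when all times vanish is denoted $f^\circ(s)$. Thus $f$ is invertible if and only if $f^\circ$ has no zeros. Convergence in $\F$ means locally uniform convergence of each coefficient and of all its derivatives. Two elements \emph{agree to order $J$ on an interval} if their coefficients of degree $\le J$ coincide there. \emph{Periodic} always means of period $1$ in $s$.

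For a difference operator $D=\sum_j D_j\La^j$, we let $D_+$ and $D_-$ be the parts with $j\ge0$ and $j<0$. The algebra of finite sums is denoted $\A_\fin$. As usual, $\xi(\bt,z)=\sum_{n\ge1}t_nz^n$ and $[z]=(z,z^2/2,z^3/3,\dots)$. Set
\begin{gather*}
S_+(z)f=f(s,\bt-[z\inv],\btb,\bx),\qquad S_-(z)f=f(s+1,\bt,\btb+[z],\bx),\\
\chi=z^{s+\xi(\bx,z^k)}e^{\xi(\bt,z)},\qquad \bar\chi=z^{s+\xi(\bx,z^{-m})}e^{-\xi(\btb,z\inv)}.
\end{gather*}

\subsection{Wave operators and tau-functions}

Consider \emph{wave operators} $W=1+\sum_{j\ge1}w_j\La^{-j}$ and $\bar W=\sum_{j\ge0}\bar w_j\La^j$, with $\bar w_0$ invertible, such that
\begin{equation}\label{dress}
W\La^kW\inv=\bar W\La^{-m}\bar W\inv=L=\sum_{i=-m}^ku_i\La^i .
\end{equation}
Then $u_k=1$ and $u_{-m}$ is invertible. The \emph{wave functions} are $\psi=W\chi=w\chi$ and $\bar\psi=\bar W\bar\chi=\bar w\bar\chi$, where $w=1+\sum w_jz^{-j}$ and $\bar w=\sum\bar w_jz^j$. They satisfy $L\psi=z^k\psi$ and $L\bar\psi=z^{-m}\bar\psi$. Since $W$ and $\bar W$ are invertible, an operator in $\A_\fin[\pd_s]$ that kills $\psi$ or $\bar\psi$ is zero.

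For $T=t_n,\bar t_n,x_n$, let $(K_T,\bar K_T)$ be respectively
\[
(\La^n,0),\qquad(0,-\La^{-n}),\qquad(\La^{nk}\pd_s,\La^{-nm}\pd_s),
\]
so that $\pd_T\chi=K_T\chi$ and $\pd_T\bar\chi=\bar K_T\bar\chi$. The difference operator $G_T=WK_TW\inv-\bar W\bar K_T\bar W\inv$ is the one usually denoted $L^{n/k}$, $L^{n/m}$ or $2L^n\log L$. The EBTH is the system
\begin{equation}\label{sato}
\pd_TW=-(G_T)_-W,\qquad \pd_T\bar W=(G_T)_+\bar W .
\end{equation}
It says that $(\pd_TW)W\inv+WK_TW\inv$ equals $(\pd_T\bar W)\bar W\inv+\bar W\bar K_T\bar W\inv$. Hence \eqref{sato} holds if and only if there are $B_T\in\A_\fin[\pd_s]$ with
\begin{equation}\label{lin}
\pd_T\psi=B_T\psi,\qquad\pd_T\bar\psi=B_T\bar\psi .
\end{equation}
In this case,
\begin{equation}\label{BT}
\begin{gathered}
B_{t_n}=(W\La^nW\inv)_+,\qquad B_{\bar t_n}=-(\bar W\La^{-n}\bar W\inv)_-,\\
B_{x_n}=L^n\pd_s-\bigl(L^n(\pd_sW)W\inv\bigr)_+-\bigl(L^n(\pd_s\bar W)\bar W\inv\bigr)_- ,
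\end{gathered}
\end{equation}
where $\pd_sW$ and $\pd_s\bar W$ are computed coefficientwise.

\begin{definition}\label{dtau}
An invertible $\tau\in\F$ is a \emph{tau-function} if the series $w=S_+(z)\tau/\tau$ and $\bar w=S_-(z)\tau/\tau$ define a solution of \eqref{dress}, \eqref{sato}, and
\begin{equation}\label{red}
\pd_{t_{nk}}\tau=\pd_{\bar t_{nm}}\tau,\qquad n\ge1 .
\end{equation}
\end{definition}

Condition \eqref{red} expresses the identification of $t_{nk}$ with $\bar t_{nm}$ made in \cite{BY18}. We keep these variables separate, which changes $\chi$ and $\bar\chi$ only by a scalar factor. A \emph{periodic factor} is an invertible periodic $f(s,\bx)\in\F$. Multiplying $\tau$ by a periodic factor does not change $W$ or $\bar W$.

We will use the two difference Fay identities \cite[Theorem 3.8]{BY18}, which already hold for the 2D Toda hierarchy \cite{Teo06}. For $S=S_+$ or $S=S_-$, they read
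\begin{equation}\label{fay}
(z-\zeta)(\La\tau)\,S(z)S(\zeta)\tau=z\bigl(\La S(z)\tau\bigr)S(\zeta)\tau-\zeta\bigl(\La S(\zeta)\tau\bigr)S(z)\tau .
\end{equation}

\section{Darboux transformations and vertex operators}\label{s3}

In this section, $\tau$ is a fixed tau-function. The formulas below are known for the 2D Toda flows \cite{WCC24,GWZC26}, and for the EBTH at the level of Lax operators \cite{LS16}. We include short proofs in the form that we need.

\subsection{Eigenfunctions}

An \emph{eigenfunction} of $\tau$ with eigenvalue $\mu\in\C$ is an element $\phi\in\F$ such that $L\phi=\mu\phi$ and $\pd_T\phi=B_T\phi$ for all $T$.

\begin{lemma}\label{leig}
{\rm(a)} Each smooth solution of $L^\circ\phi^\circ=\mu\phi^\circ$ extends to a unique eigenfunction $\phi$, which depends continuously on $\phi^\circ$.

{\rm(b)} If $\pd_T\phi=B_T\phi$ for all $T$, then
\[
S_+(z)\phi=-z\inv\Bigl(\La\phi-\frac{\La\psi(z)}{\psi(z)}\phi\Bigr),\qquad
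S_-(z)\phi=\La\phi-\frac{\La\bar\psi(z)}{\bar\psi(z)}\phi .
\]
\end{lemma}

\begin{proof}
(a) The commutators of the operators $L$ and $\pd_T-B_T$ lie in $\A_\fin[\pd_s]$ and kill $\psi$, so they vanish. The equations $\pd_T\phi=B_T\phi$ are therefore compatible. They determine each coefficient of $\phi$ as a finite differential-difference operator applied to $\phi^\circ$. Since $(L-\mu)\phi$ solves the same equations with zero initial value, it is zero.

(b) In the difference of the two sides, the coefficient of each power of $z$ has the form $D\phi$, with $D\in\A_\fin$ independent of $\phi$. For $\phi=\psi(\zeta)$, the first formula is \eqref{fay} with $S=S_+$, because $S_+(z)\chi(\zeta)=(1-\zeta/z)\chi(\zeta)$. For $\phi=\bar\psi(\zeta)$, the second is \eqref{fay} with $S=S_-$, because $S_-(z)\bar\chi(\zeta)=(\zeta-z)\bar\chi(\zeta)$. Hence every $D$ is zero.
\end{proof}

\subsection{Generalized Fay identities}

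Define the \emph{vertex operators} and the discrete Wronskian by
\begin{gather*}
\Gamma_+(z)=\chi\,S_+(z),\qquad\Gamma_-(z)=\bar\chi\,S_-(z),\\
\Wr(f_1,\dots,f_M)=\det(\La^{j-1}f_i)_{i,j=1}^M .
\end{gather*}

\begin{remark}
Apart from a shift of $s$ in $\Gamma_+$, these operators differ from those of \cite{BY18} by the factors $z^{s+\xi(\bx,z^k)}$ and $z^{\xi(\bx,z^{-m})}$. The factors do not affect the Lax operator of $\Gamma_\pm(z)\tau$, but they matter in linear combinations. For numerical $z$, our operators depend on a choice of $\log z$.
\end{remark}

\begin{proposition}\label{pvert}
If $\phi_1,\dots,\phi_M$ satisfy $\pd_T\phi_i=B_T\phi_i$ for all $T$, then
\begin{align*}
\Gamma_+(z)\bigl(\tau\Wr(\phi_1,\dots,\phi_M)\bigr)&=z^{-M}\tau\Wr(\phi_1,\dots,\phi_M,\psi(z)),\\
\Gamma_-(z)\bigl(\tau\Wr(\phi_1,\dots,\phi_M)\bigr)&=(-1)^M\tau\Wr(\phi_1,\dots,\phi_M,\bar\psi(z)).
\end{align*}
\end{proposition}

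\begin{proof}
We have $\Gamma_+(z)\tau=\psi\tau$ and $\Gamma_-(z)\tau=\bar\psi\tau$, and $S_\pm(z)$ are ring homomorphisms commuting with $\La$. Now use Lemma \ref{leig}(b) and the elementary identity
\[
\Wr(f,\phi_1,\dots,\phi_M)=f\,\Wr(P_f\phi_1,\dots,P_f\phi_M),\qquad P_f=\La-\frac{\La f}{f},
\]
with $f=\psi$ or $f=\bar\psi$.
\end{proof}

The $\phi_i$ may themselves be wave functions in independent formal variables. Apply $\Gamma_-(\zeta_1),\dots,\Gamma_-(\zeta_m)$ and then $\Gamma_+(z_1),\dots,\Gamma_+(z_k)$ to $\tau$, and move the shifts to the right using the formulas for $S_+\chi$ and $S_-\bar\chi$ above. With $V$ denoting the Vandermonde determinant, we obtain
\begin{multline}\label{mixed}
\Wr\bigl(\bar\psi(\zeta_1),\dots,\bar\psi(\zeta_m),\psi(z_1),\dots,\psi(z_k)\bigr)
=\pm V(z)V(\zeta)\prod_az_a^m\chi(z_a)\prod_b\bar\chi(\zeta_b)\\
\times\frac{\tau\bigl(s+m,\bt-\sum_a[z_a\inv],\btb+\sum_b[\zeta_b],\bx\bigr)}{\tau(s,\bt,\btb,\bx)} .
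\end{multline}

\subsection{Darboux transformations of $\tau$}

Let $M=Nq$ with $q$ even, and let $\phi_1,\dots,\phi_M$ be eigenfunctions with eigenvalues $\mu_1,\dots,\mu_M$. The \emph{Darboux transform} of $\tau$ is
\begin{equation}\label{tauM}
\begin{gathered}
\tau^{[M]}=\kappa\,\La^{-mq}\bigl(\tau\Wr(\phi_1,\dots,\phi_M)\bigr),\\
\kappa=\exp\Bigl(-\frac1N\sum_{i=1}^M\sum_{n\ge1}\mu_i^n\,(kt_{nk}-m\bar t_{nm})\Bigr).
\end{gathered}
\end{equation}
The factor $\kappa$ restores \eqref{red}, and the shift balances the orders of the \emph{Darboux operator}
\begin{equation}\label{P}
Pf=\La^{-mq}\frac{\Wr(\phi_1,\dots,\phi_M,f)}{\Wr(\phi_1,\dots,\phi_M)},\qquad P=\La^{kq}+\dots+P_{-mq}\La^{-mq}.
\end{equation}
Put $d(\la)=\prod_i(\la-\mu_i)$, and expand $d^{1/N}=\la^q(1+O(\la\inv))$ at infinity.

\begin{proposition}\label{pdarb}
At every $s$ where $(\tau^{[M]})^\circ\ne0$, the wave functions defined by $\tau^{[M]}$ are
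\begin{equation}\label{psiM}
\psi^{[M]}=d(z^k)^{-1/N}P\psi,\qquad\bar\psi^{[M]}=d(z^{-m})^{-1/N}P\bar\psi .
\end{equation}
If $\tau^{[M]}$ is invertible, then it is a tau-function.
\end{proposition}

\begin{proof}
By Proposition \ref{pvert}, the wave functions of $\kappa\inv\tau^{[M]}$ are $z^{-kq}P\psi$ and $z^{mq}P\bar\psi$. Moreover, $S_\pm(z)\kappa/\kappa=\prod_i(1-\mu_i/\la)^{-1/N}$, where $\la=z^k$ for $S_+$ and $\la=z^{-m}$ for $S_-$. This gives \eqref{psiM}.

Suppose that the Wronskian is invertible. Then so are both extreme coefficients of $P$. Any $D\in\A_\fin$ can thus be divided by $P$ on the right, with a remainder involving only $\La^{-mq},\dots,\La^{kq-1}$. If $D$ kills all $\phi_i$, the remainder is zero. Taking $D=PL$ gives $PL=L^{[M]}P$, hence \eqref{dress} for $\tau^{[M]}$.

The operator $\pd_TP+PB_T$ also kills all $\phi_i$. It lies in $\A_\fin$ for $T=t_n,\bar t_n$, and for $T=x_n$ it does so after subtracting $(L^{[M]})^n\pd_s\circ P$. Therefore $\pd_TP+PB_T=B_T^{[M]}P$ for some $B_T^{[M]}\in\A_\fin[\pd_s]$, which proves \eqref{lin}. Finally, $B_{t_{nk}}-B_{\bar t_{nm}}=L^n$. So $\pd_{t_{nk}}-\pd_{\bar t_{nm}}$ multiplies the Wronskian by $\sum_i\mu_i^n$ and $\kappa$ by $-\sum_i\mu_i^n$, and \eqref{red} follows.
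\end{proof}

Zeros of the Wronskian can be removed by a small perturbation. On each coset $s+\Z$, the kernel of $L^\circ-\mu$ has dimension $N$. We call a finite family of eigenfunctions \emph{spanning} if their initial values span this kernel on every coset. Such families exist: prescribe Cauchy data by bump functions supported in intervals of length less than $1$, and extend by the recurrence.

\begin{lemma}\label{lreg}
Let the $\mu_i$ be distinct, and for each $i$ let $(\phi_i^{(a)})_a$ be a spanning family with eigenvalue $\mu_i$. There are arbitrarily small constants $\alpha_{ia}$ such that the Wronskian of the functions $\phi_i+\sum_a\alpha_{ia}\phi_i^{(a)}$ is invertible.
\end{lemma}

\begin{proof}
Set all times to zero, and suppose by induction that the Wronskian of $\phi_1,\dots,\phi_{i-1}$ has no zeros. Let $P_0f=\Wr(\phi_1,\dots,\phi_{i-1},f)/\Wr(\phi_1,\dots,\phi_{i-1})$. As above, $P_0L=L_1P_0$, where $L_1$ has the same form as $L$. On each coset, $\ker P_0$ is spanned by eigenvectors with eigenvalues other than $\mu_i$. Hence $P_0$ maps $\ker(L-\mu_i)$ isomorphically onto $\ker(L_1-\mu_i)$. The latter space contains a sequence that is nonzero at any given point, so the functions $P_0\phi_i^{(a)}$ have no common zero.

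The equation $P_0\phi_i(s)+\sum_a\alpha_aP_0\phi_i^{(a)}(s)=0$ therefore defines a submanifold of real codimension $2$ in the space of pairs $(s,\alpha)$. Its projection to the space of $\alpha$ has measure zero, and any $\alpha$ outside this projection completes the step.
\end{proof}

\section{Completeness of Darboux transformations}\label{s4}

In this section, we state and prove our main result.

\begin{theorem}\label{tmain}
There is a constant $C=C(k,m)$ with the following property. Let $\tau,\tau'$ be tau-functions of the EBTH, let $r,J\ge1$ be integers, and let $M\ge C(r+J)$ be a multiple of $2N$. For any distinct $\mu_1,\dots,\mu_M\in\C$, there exist eigenfunctions $\phi_i$ of $\tau$ with eigenvalues $\mu_i$, and a periodic factor $f$, such that $f\tau^{[M]}$ and $\tau'$ agree to order $J$ on $[-r,r]$.
\end{theorem}

The transform in this theorem may have zeros outside $[-r,r]$. Taking $r=J\to\infty$ and removing the zeros by Lemma \ref{lreg}, we get the following.

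\begin{corollary}\label{cdense}
Fix a tau-function $\tau$ and a sequence of distinct numbers $\mu_1,\mu_2,\dots$. The invertible Darboux transforms of $\tau$ with eigenvalues $\mu_1,\dots,\mu_M$, multiplied by periodic factors, are dense in the set of all tau-functions.
\end{corollary}

To prove the theorem, we encode each solution by an $N\times N$ matrix and show that the quotient of two such matrices is a periodic loop. We then approximate this loop by a polynomial one with determinant proportional to $d(\la)$, whose kernels at the $\mu_i$ provide the eigenfunctions.

\subsection{Matrix form of the wave operators}\label{smat}

In this subsection and the next two, all times are zero. A \emph{pair} means wave operators $(W,\bar W)$ with coefficients in $C^\infty(\R,\C)$ that satisfy \eqref{dress}. Explicitly, \eqref{dress} reads
\begin{equation}\label{rec}
\begin{aligned}
w_j(s+k)-w_j(s)&=-\sum_{i<k}u_i(s)\,w_{j+i-k}(s+i),\\
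\bar w_j(s)-u_{-m}(s)\bar w_j(s-m)&=\sum_{i>-m}u_i(s)\,\bar w_{j-i-m}(s+i),
\end{aligned}
\end{equation}
where $w_0=1$ and coefficients with negative indices vanish.

Let $\la$ act on $\Hs=\C((z\inv))\oplus\C((z))$ as multiplication by $(z^k,z^{-m})$. Then $\Hs$ has a basis over $\C((\la\inv))$ formed by $e_j=(0,z^j)$ for $-m\le j<0$ and $e_j=(z^j,0)$ for $0\le j<k$. We identify elements of $\Hs$ with their rows of coordinates. The condition of being $O(\la^n)$ then means lying in
\begin{equation}\label{filt}
z^{k(n+1)-1}\C[[z\inv]]\oplus z^{-m(n+1)}\C[[z]].
\end{equation}
Let $Z$ be the matrix of multiplication by $z$, acting on rows from the right. We have $\det Z=\pm1$.

For a pair and $j\in\Z$, put
\[
v_j(s)=\bigl(z^jw(s+j,z),\,z^j\bar w(s+j,z)\bigr)\in\Hs,
\]
and let $\Phi(s,\la)$ be the matrix with rows $v_{-m},\dots,v_{k-1}$. Its entries are power series in $\la\inv$. The constant term $\Phi(s,\infty)$ consists of two triangular diagonal blocks, with diagonal entries $\bar w_0(s+j)$ and $1$, so it is invertible. From $zv_j(s+1)=v_{j+1}(s)$ and $\la v_0=\sum_iu_iv_i$, we get
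\begin{equation}\label{U}
\Phi(s+1)Z=U(s,\la)\Phi(s),
\end{equation}
where $U$ is the companion matrix of $L-\la$. Both $U$ and $U\inv$ have degree at most $1$ in $\la$, and $\det U=\pm u_{-m}$. A function $\phi$ satisfies $L\phi=\mu\phi$ if and only if the column $\vec\phi(s)=(\phi(s+j))_{j=-m}^{k-1}$ satisfies $\vec\phi(s+1)=U(s,\mu)\vec\phi(s)$.

We call a pair \emph{normalized} if $\det\Phi$ does not depend on $\la$. For any pair, \eqref{U} shows that $\delta=\det\Phi(s,\la)/\det\Phi(s,\infty)$ is periodic. Hence multiplying $(w,\bar w)\in\Hs$ by $\delta^{-1/N}$ gives a normalized pair with the same $L$ and $\bar w_0$.

\begin{lemma}\label{lnorm}
The initial wave operators of a tau-function form a normalized pair.
\end{lemma}

\begin{proof}
In \eqref{mixed}, let the $z_a$ be all $k$th roots of $\la$ and the $\zeta_b$ all $m$th roots of $\la\inv$. The shifts then reduce to $t_{nk}\mapsto t_{nk}-\la^{-n}/n$ and $\bar t_{nm}\mapsto\bar t_{nm}+\la^{-n}/n$, which leave $\tau$ unchanged by \eqref{red}.

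Evaluate first components of elements of $\Hs$ at the $z_a$, and second components at the $\zeta_b$. For the basis $e_j$, the resulting determinant is $\pm V(z)V(\zeta)\prod_b\zeta_b^{-m}$. By \eqref{mixed} with $s-m$ in place of $s$, for the rows $v_j$ it is the same expression times $\pm\tau(s)/\tau(s-m)$. Thus $\det\Phi=\pm\tau(s)/\tau(s-m)$.
\end{proof}

\subsection{Periodic loops}

Let $\Per$ be the ring of smooth periodic functions of $s$. The next lemma compares two normalized pairs; objects belonging to the second carry a prime.

\begin{lemma}\label{lloop}
There exist matrices $A,A'$, smooth in $s$ and polynomial in $\la$, and matrices $g_1,g_2\in GL_N(\Per[[\la\inv]])$, $H\in GL_N(\Per[\la])$, such that
\begin{equation}\label{loop}
A(s+1)U(s)=A(s),\qquad A'\Phi'=g_2Hg_1\,A\Phi .
\end{equation}
All five determinants are nowhere zero and independent of $\la$. Moreover, $\deg H\le3$, and $A^{\pm1}$, $(A')^{\pm1}$ have degree at most $|s|+3$.
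\end{lemma}

\begin{proof}
First, we construct a normalized pair $(W'',\bar W'')$ that equals the first pair on $[-\frac18,\frac18]+\Z$ and the second on $[\frac38,\frac58]+\Z$. Let $I$ be $[\frac18,\frac38]$ or $[\frac58,\frac78]$. By \eqref{rec}, a pair on $I+\Z$ is freely determined by the $u_i$ on $I+\Z$, the $w_j$ on $I+\{0,\dots,k-1\}$, and the $\bar w_j$ on $I+\{0,\dots,m-1\}$. The only restriction is that $u_{-m}$ and $\bar w_0$ have no zeros. Interpolate between the two given sets of data with a smooth cutoff that is constant near the ends of $I$, using logarithms for $u_{-m}$ and $\bar w_0$. This gives a smooth pair on $\R$. Normalizing it changes nothing where it equals one of the given pairs.

Next, for any pair and any $a\in\R$, we construct a \emph{frame based at $a$}. For $s\in[a-\frac18,a]$, choose a smooth homotopy $C_\theta(s)\in GL_N(\C)$ from $C_0=1$ to $C_1=U(s,0)$, and put
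\[
U_\theta(s,\la)=C_\theta(s)\,U(s,0)\inv U(s,\theta\la).
\]
This joins $1$ to $U$, its determinant is independent of $\la$, and $\deg U_\theta^{\pm1}\le1$. Let $\theta(s)$ be smooth, equal to $0$ near $a-\frac18$ and to $1$ near $a$. Define
\[
A=1\ \text{ on }[a,a+\tfrac78],\qquad A(s+1)=U_{\theta(s)}(s)\inv\ \text{ for }s\in[a-\tfrac18,a],
\]
and extend to $\R$ by $A(s+1)U(s)=A(s)$. The result is smooth, and $\deg A^{\pm1}\le1+|n|$ on $[a+n,a+n+1]$ for $n\in\Z$. By \eqref{U}, we have $(A\Phi)(s+1)Z=(A\Phi)(s)$. Consequently $(A'\Phi')(A\Phi)\inv$ is periodic for any two pairs with frames.

Let $A$ and $A_1$ be frames based at $0$ for the first and the auxiliary pair. These pairs coincide on $[-\frac18,0]$, so we can use the same homotopy, and then $A_1=A$ on $[0,1]$. The periodic matrix $g_1=A_1\Phi''\Phi\inv A\inv$ equals $\Phi''\Phi\inv$ on $[0,\frac78]$ and equals $1$ on $[\frac78,1]$. Hence it lies in $GL_N(\Per[[\la\inv]])$.

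In the same way, frames $A_2$ and $A'$ based at $\frac12$ for the auxiliary and the second pair give $g_2=A'\Phi'(\Phi'')\inv A_2\inv\in GL_N(\Per[[\la\inv]])$. Finally, $H=A_2A_1\inv$ is periodic, and has degree at most $3$ on $[\frac12,\frac32]$. This proves \eqref{loop}. The determinants are independent of $\la$ because all three pairs are normalized.
\end{proof}

We now approximate a loop by a polynomial matrix with prescribed determinant. Put $\nu=(N-1)(N+4)$.

\begin{lemma}\label{lpoly}
Let $g\in GL_N(\Per[[\la\inv]])$ have determinant independent of $\la$. Let $d\in\C[\la]$ be monic of degree $Nq$, where $q\ge\nu n$ and $n\ge1$. Then there is a matrix $Q$ over $\Per[\la]$ such that
\[
\det Q=d\cdot\det g,\qquad d^{-1/N}Q=g+O(\la^{-n-1}).
\]
\end{lemma}

\begin{proof}
Factoring out $g(\infty)$, we may assume $g=1+O(\la\inv)$ and $\det g=1$. Write $q=n_1+\dots+n_\nu$ with $n_i\ge n$. Factor $d=\prod_{i=1}^\nu\prod_{a=1}^Nd_{ia}$ into monic polynomials with $\deg d_{ia}=n_i$, and put $\Delta_i=\diag(d_{i1},\dots,d_{iN})$. The matrix
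\[
h=d^{1/N}(\Delta_1\cdots\Delta_\nu)\inv g
\]
is again $1+O(\la\inv)$ with determinant $1$, so it has a Gauss decomposition over $\Per[[\la\inv]]$. Each unitriangular factor is a product of $N(N-1)/2$ elementary matrices $x_{ab}(f)=1+fE_{ab}$, $a\ne b$. The diagonal factor is a product of $4(N-1)$ of them, by Whitehead's identity
\[
\diag(u,u\inv)=x_{12}(u-1)\,x_{21}(1)\,x_{12}(u\inv-1)\,x_{21}(-u).
\]
So $h$ is a product of $\nu$ elementary matrices over $\Per[[\la\inv]]$. Conjugation by $\Delta_i$ preserves this class, because the entries of $\Delta_i$ have equal degrees. Hence
\[
g=d^{-1/N}\prod_{i=1}^\nu\Delta_i\,x_{a_ib_i}(f_i),\qquad f_i\in\Per[[\la\inv]].
\]
Let $Q_i$ be obtained from the $i$th factor by replacing its off-diagonal entry with its polynomial part. Then $\det Q_i=\det\Delta_i$. After division by $\la^{n_i}$, the $i$th factor is $O(1)$ and has changed by $O(\la^{-n-1})$. Thus $Q=Q_1\cdots Q_\nu$ has the required properties.
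\end{proof}

\subsection{Matching the initial wave operators}

\begin{proposition}\label{pinit}
Take two normalized pairs, an integer $\rho\ge1$, an even $q\ge2\nu(3\rho+10)$, and distinct numbers $\mu_1,\dots,\mu_M$, where $M=Nq$. There are smooth solutions of $L\phi_i=\mu_i\phi_i$ such that, for $|s|\le\rho$,
\[
\Wr(\phi_1,\dots,\phi_M)(s-mq)\ne0,
\]
and the functions \eqref{psiM} have coefficients $w_j^{[M]}(s)=w_j'(s)$ and $\bar w_j^{[M]}(s)=\bar w_j'(s)$ for all $j\le\rho$.
\end{proposition}

\begin{proof}
Split $d$ into two monic factors of degree $Nq/2$, and apply Lemma \ref{lpoly} to $g_1$ and $g_2$ with $n=3\rho+10$. We get polynomial matrices $Q_1,Q_2$. The product $Q=Q_2HQ_1$ is periodic, $\det Q$ is $d$ times a nowhere vanishing function of $s$, and $d^{-1/N}Q=g_2Hg_1+O(\la^{2-n})$. Put $\widetilde Q=(A')\inv QA$. By \eqref{loop} and the degree bounds,
\begin{equation}\label{approx}
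d^{-1/N}\,\widetilde Q\,\Phi=\Phi'+O(\la^{-\rho-2}),\qquad|s|\le\rho .
\end{equation}

Each $\mu_i$ is a simple zero of $\det Q$, so the spaces $\ker Q(s,\mu_i)$ form a smooth complex line bundle on $\R/\Z$. Such a bundle is trivial; let $\eta_i$ be a nowhere vanishing section. The column $\vec\phi_i=A(s,\mu_i)\inv\eta_i(s)$ satisfies $\vec\phi_i(s+1)=U(s,\mu_i)\vec\phi_i(s)$. It therefore comes from a smooth solution $\phi_i$ of $L\phi_i=\mu_i\phi_i$, and it spans $\ker\widetilde Q(s,\mu_i)$.

Fix $s$ with $|s|\le\rho$, and let $c=(c_j)_{j\in\Z}$ be a finitely supported sequence. On solutions of $L\phi=\la\phi$, the recurrence gives $\sum_jc_j\phi(s+j)=\pi_c(\la)\vec\phi(s)$ for a polynomial row $\pi_c$. In particular,
\[
\sum_jc_jv_j(s)=\pi_c\,\Phi(s),\qquad\sum_jc_j\phi_i(s+j)=\pi_c(\mu_i)\vec\phi_i(s).
\]
Every polynomial row arises in this way, as one sees from the functionals $\phi\mapsto(L^l\phi)(s+j)$. Note also that the highest power of $z$ in the first component of $\sum c_jv_j$ is the largest $j$ with $c_j\ne0$. The lowest power in the second component is the smallest such $j$.

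Suppose that the Wronskian vanishes at $s-mq$. Then some $c\ne0$ supported in $[-mq,kq-1]$ kills all $\phi_i$. By \eqref{filt}, the row $\pi_c\Phi$ is nonzero and is $O(\la^{q-1})$. On the other hand, $\pi_c(\mu_i)$ annihilates $\ker\widetilde Q(s,\mu_i)$, which contains the image of $\adj\widetilde Q(s,\mu_i)$. So $\pi_c\adj\widetilde Q$ is divisible by $d$, that is, $\pi_c=\pi\widetilde Q$ for a nonzero polynomial row $\pi$. By \eqref{approx},
\[
\pi_c\Phi=d^{1/N}\pi\,\bigl(\Phi'+O(\la\inv)\bigr).
\]
This has degree at least $q$, because $\Phi'(s,\infty)$ is invertible. The contradiction shows that the Wronskian is nonzero.

Now choose $c$ so that $\pi_c$ is the row of $\widetilde Q$ with index $0$. Then $c$ kills all $\phi_i$, and \eqref{approx} gives
\begin{equation}\label{row}
d^{-1/N}\sum_jc_jv_j(s)=\bigl(w'(s,z),\bar w'(s,z)\bigr)+O(\la^{-\rho-2}).
\end{equation}
Hence $c$ is supported in $[-mq,kq]$ and $c_{kq}=1$. Since the Wronskian is nonzero, the $c_j$ must be the coefficients of the operator \eqref{P} at $s$. The left side of \eqref{row} is therefore $(w^{[M]},\bar w^{[M]})$, and \eqref{filt} finishes the proof.
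\end{proof}

\subsection{Matching the tau-functions}

We turn the times back on. The last ingredient is that a finite jet of a solution depends on finitely many initial data.

\begin{lemma}\label{ldet}
There is an integer $c=c(k,m)$ with the following property. For $j\le J$, each coefficient of degree $\le J$ of $w_j(s)$ or $\bar w_j(s)$ is given by a polynomial, the same for all tau-functions, in the values of $\pd_s^aw_i^\circ$, $\pd_s^a\bar w_i^\circ$ and $1/\bar w_0^\circ$ at the points $s+l$, where $a\ge0$, $l\in\Z$ and $i,|l|\le cJ$.
\end{lemma}

\begin{proof}
Let $T$ have degree $n$. By \eqref{dress} and \eqref{BT}, the operator $B_T$ involves only $\La^l$ with $|l|\le Nn$. Its coefficients are polynomials in $w_i,\bar w_i$, their $s$-derivatives and $1/\bar w_0$, with indices and shifts bounded by $c_1n$ for some $c_1=c_1(k,m)$. By \eqref{lin}, after enlarging $c_1$, the same holds for $\pd_Tw_j$ and $\pd_T\bar w_j$, with indices bounded by $j+c_1n$. Iterate over times of total degree at most $J$, and then set all times to zero.
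\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Put $\rho=r+cJ+1$, and choose $C$ so that $M\ge C(r+J)$ implies $M/N\ge2\nu(3\rho+10)$. By Lemma \ref{lnorm}, we can apply Proposition \ref{pinit} to the initial wave operators of $\tau$ and $\tau'$. Extend the resulting functions to eigenfunctions $\phi_i$ by Lemma \ref{leig}(a). Then $(\tau^{[M]})^\circ$ has no zeros on $[-\rho,\rho]$. There, the initial values of $w_j^{[M]},\bar w_j^{[M]}$ equal those of $w_j',\bar w_j'$ for $j\le\rho$.

By Lemma \ref{lreg} and Proposition \ref{pdarb}, $\tau^{[M]}$ is a limit of tau-functions. The polynomial formulas of Lemma \ref{ldet} pass to the limit for $|s|\le r$, since they involve only points of $(-\rho,\rho)$. Hence $w_j^{[M]},\bar w_j^{[M]}$ agree with $w_j',\bar w_j'$ to order $J$ on $[-r,r]$, for all $j\le J$.

Consider $h=\tau'/\tau^{[M]}$ on $[-\rho,\rho]$, and let $h_l$ be its homogeneous component of degree $l$. The operators $S_+(z)$ and $S_-(z)$ preserve degrees if we give degree $1$ to $z\inv$ and $z$, respectively. Since $S_+h/h=w'/w^{[M]}$ and $S_-h/h=\bar w'/\bar w^{[M]}$, we obtain
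\[
S_+(z)h_l=h_l=S_-(z)h_l,\qquad l\le J,\quad|s|\le r .
\]
Comparing coefficients of $z^{-n}$ in the first equality gives $\pd_{t_n}h_l=0$, by induction on $n$. The second gives $h_l(s+1)=h_l(s)$ at $z=0$, and then $\pd_{\bar t_n}h_l=0$ in the same way. Therefore $h_0+\dots+h_J$ extends from $[-r,r]$ to a periodic factor $f$, as required.
\end{proof}

\subsection{The number of steps}

The bound $C(r+J)$ has the right order in both parameters.

\begin{proposition}\label{plow}
Fix $\tau$, $r$, $J$ and $\mu_1,\dots,\mu_M$. If the conclusion of Theorem \ref{tmain} holds for all $\tau'$, then $(N-1)M\ge\max(J,2r)$.
\end{proposition}

\begin{proof}
Consider, with all times zero, the vectors
\[
\bigl(\pd_{t_n}\log\tau'|_{s=0}\bigr)_{1\le n\le J}\in\C^J,\qquad\bigl(\bar w_0'(n)\bigr)_{-r\le n<r}\in\C^{2r}.
\]
For $\tau'=f\tau^{[M]}$, they are rational functions of $\vec\phi_1^{\,\circ}(0),\dots,\vec\phi_M^{\,\circ}(0)\in\C^N$, unchanged by rescaling any of these columns. So each lies in an algebraic set of dimension at most $(N-1)M$. It remains to show that each takes a dense set of values as $\tau'$ varies.

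For the first vector, use the tau-functions
\[
\tau'=\tau\exp\Bigl(\sum_{n\le J}c_nt_n+\sum_{nk\le J}c_{nk}\bar t_{nm}\Bigr),\qquad c_n\in\C .
\]
For the second, take any smooth $\bar w_0$ without zeros, and the operator $\La^k+\bigl(\bar w_0(s)/\bar w_0(s-m)\bigr)\La^{-m}$. Equations \eqref{rec} for $w_j$ and $\bar w_j/\bar w_0$ have the form $F(s+l)-F(s)=G(s)$. They have smooth solutions, obtained by splitting $G$ into parts supported on half-lines and summing. After normalization we get a normalized pair with the given $\bar w_0$. By Proposition \ref{pinit} and Lemma \ref{lreg}, this $\bar w_0$ is approximated on $[-r,r]$ by those of tau-functions.
\end{proof}

\section{The initial tau-function and solitons}\label{s5}

In this section, we compute a tau-function for $L=\La^k+\La^{-m}$ and apply Theorem \ref{tmain} to it.

\subsection{The initial tau-function}

Let $\la(p)=p^k+p^{-m}$. The series
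\[
z_+(p)=p\,(1+p^{-N})^{1/k},\qquad z_-(p)=p\,(1+p^N)^{-1/m},
\]
expanded at $\infty$ and $0$, satisfy $z_+^k=z_-^{-m}=\la(p)$. Denote their inverse functions by $p_\pm(z)$. Put $y=s+\xi(\bx,\la(p))$ and
\[
a=\xi(\bt,z_+),\qquad b=-\xi(\btb,z_-\inv),\qquad\ell_\pm=y\log(z_\pm/p),\qquad\ell=\ell_+-\ell_- .
\]
A subscript $j$ will denote the coefficient of $p^j$. With $t_n=\bar t_n=0$ for $n\le0$, we have explicitly
\begin{gather*}
a_j=\sum_{i\ge0}\binom{(iN+j)/k}{i}t_{iN+j},\qquad b_j=-\sum_{i\ge0}\binom{(iN-j)/m}{i}\bar t_{iN-j},\\
\ell=y\Bigl(\frac1k\log(1+p^{-N})+\frac1m\log(1+p^N)\Bigr).
\end{gather*}
We also define
\[
\Psi(p)=p^{\,y}\exp\bigl((a+\ell_+)_{\ge0}+(b+\ell_-)_{<0}\bigr),
\]
where the subscripts select powers of $p$. The argument of the exponential is independent of $s$, and is a linear form in the times whose coefficients are Laurent polynomials in $p$.

\begin{theorem}\label{tvac}
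The function $\tau_0=e^F$, where
\begin{equation}\label{F}
F=s\ell_0+\sum_{j\ge1}j\Bigl(\frac12a_ja_{-j}+\frac12b_jb_{-j}-a_jb_{-j}+a_j\ell_{-j}-b_{-j}\ell_j\Bigr),
\end{equation}
is a tau-function of the EBTH with Lax operator $\La^k+\La^{-m}$. Its wave functions are
\begin{equation}\label{psi0}
\psi=p_+'(z)^{1/2}\,\Psi(p_+(z)),\qquad\bar\psi=p_-'(z)^{1/2}\,\Psi(p_-(z)).
\end{equation}
\end{theorem}

Each monomial receives finitely many contributions in \eqref{F}. For example, when $k=m=1$ and $T_n=t_n+\bar t_n$, we get $F=\frac12T_1^2+x_1T_1+2s(T_2+x_2)$ plus terms of degree at least $3$.

\begin{proof}
Let $D=a-b+\ell$, and let $\res$ denote the coefficient of $p\inv dp$. For $n,l\ge1$, we have $\res z_+^l\,dz_+^n=\res z_-^{-l}\,dz_-^{-n}=0$. These relations show that the two terms obtained by differentiating $\sum ja_ja_{-j}$ are equal, and likewise for $\sum jb_jb_{-j}$. Hence
\begin{equation}\label{dF}
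\pd_{t_n}F=\res D_{<0}\,dz_+^n,\qquad\pd_{\bar t_n}F=-\res D_{\ge0}\,dz_-^{-n}.
\end{equation}
The series $\log(z_+/p)$ has only negative powers of $p$, and $\log(z_-/p)$ only positive ones. Integrating by parts, we find
\[
\pd_sF=\ell_0+\res\log(z_+/p)\,da+\res b\,d\log(z_-/p)=\ell_0+a_0-b_0=D_0 .
\]

By \eqref{dF}, $(\pd_{t_{nk}}-\pd_{\bar t_{nm}})F=\res D\,d\la^n$. The terms $a$ and $b$ contribute zero. Write $y\,d\la^n=dY$, where $Y$ is a series in the times whose coefficients are polynomials in $\la$ without constant term. Both $\res\ell_+\,d\la^n$ and $\res\ell_-\,d\la^n$ are equal to $\res Y\,dp/p$, so they cancel. This proves \eqref{red}.

Residues are invariant under the changes of variable $p=p_\pm(z)$. Our formulas for the derivatives of $F$ therefore say that
\[
\sum_{n\ge1}\frac{z^{-n}}n\pd_{t_n}F=D_{<0}(p_+(z)),\qquad\pd_sF+\sum_{n\ge1}\frac{z^n}n\pd_{\bar t_n}F=D_{\ge0}(p_-(z)).
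\]
Since $F$ is a quadratic form in $s,\bt,\btb,\bx$, it follows that
\[
w=\gamma_+(z)\,e^{-D_{<0}(p_+(z))},\qquad\bar w=\gamma_-(z)\,e^{D_{\ge0}(p_-(z))},
\]
where $2\log\gamma_\pm$ is the linear form in the exponent, evaluated on the vector by which $S_\pm(z)$ shifts the variables. To compute it, we first evaluate on the shift vector of $S_\pm(\zeta)$.

For $S_+(\zeta)$, we have $D=a=\log(1-z_+/\zeta)$, and $a_{\ge0}=\log\bigl((p_+(\zeta)-p)/\zeta\bigr)$ is the classical generating series of Faber polynomials. For $S_-(\zeta)$, we have $b=\log(1-\zeta/z_-)$, $b_{<0}=\log(1-p_-(\zeta)/p)$ and $\ell_{\ge0}=\log(p/z_-)$. In both cases the exponent becomes
\[
\log\frac{p_\pm(z)-p_\pm(\zeta)}{z-\zeta}\,.
\]
Setting $\zeta=z$ gives $\gamma_\pm^2=p_\pm'$. Now \eqref{psi0} follows from $\chi=p^ye^{a+\ell_+}$ at $p=p_+(z)$, and $\bar\chi=p^ye^{b+\ell_-}$ at $p=p_-(z)$.

Finally, $\La\Psi=p\Psi$ and $\pd_s\Psi=(\log p)\Psi$. The first relation gives \eqref{dress} with $L=\La^k+\La^{-m}$. Replacing $p$ by $\La$ and $\log p$ by $\pd_s$ in $\pd_T\log\Psi$ gives $B_T\in\A_\fin[\pd_s]$ with $\pd_T\Psi=B_T\Psi$. Thus \eqref{lin} holds.
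\end{proof}

\subsection{Density of solitons}

For each $p\in\C^*$ and each choice of $\log p$, the series $\Psi(p)\in\F$ is an eigenfunction of $\tau_0$ with eigenvalue $\la(p)$. By a \emph{soliton} we mean an invertible Darboux transform \eqref{tauM} of $\tau_0$ in which every $\phi_i$ is a finite linear combination, with constant coefficients, of the $\Psi(p)$ with $\la(p)=\mu_i$. Several values of $\log p$ may occur for the same $p$.

\begin{theorem}\label{tsol}
Fix distinct numbers $\mu_1,\mu_2,\dots$ that are not critical values of $\la(p)$. An invertible element of $\F$ is a tau-function of the EBTH if and only if it is a limit of solitons with eigenvalues $\mu_1,\dots,\mu_M$, multiplied by periodic factors.

If all $|\mu_i|$ exceed a constant depending only on $k$ and $m$, then these solitons have the form
\[
\kappa\,\La^{-mq}\,X_M\cdots X_1\,\tau_0,
\]
where $X_i$ is a finite linear combination of the operators $\Gamma_+(z)$ with $z^k=\mu_i$ and $\Gamma_-(z)$ with $z^{-m}=\mu_i$.
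\end{theorem}

\begin{proof}
Solitons are tau-functions by Proposition \ref{pdarb}, and the equations of Definition \ref{dtau} are preserved by limits of invertible elements to an invertible element.

Conversely, let $\tau'$ be a tau-function. Apply Theorem \ref{tmain} with $\tau=\tau_0$ and $r=J=n$. The roots $p_{i1},\dots,p_{iN}$ of $\la(p)=\mu_i$ are distinct. Hence, after fixing their logarithms,
\[
\phi_i^\circ(s)=\sum_{a=1}^Nc_{ia}(s)\,p_{ia}^s,\qquad c_{ia}\in\Per .
\]
Approximate the $c_{ia}$ in $C^\infty$ by trigonometric polynomials. The function $e^{2\pi\mathrm{i}ls}p^s$ is the initial value of $\Psi(p)$ with $\log p$ replaced by $\log p+2\pi\mathrm{i}l$. By Lemma \ref{leig}(a), each $\phi_i$ is therefore a limit of finite linear combinations of the $\Psi(p)$. Lemma \ref{lreg}, applied to the spanning families $(\Psi(p_{ia}))_a$, makes the Wronskian invertible by a further small change of the same kind.

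We thus obtain a soliton whose product with $f$ differs from $\tau'$ by less than $1/n$ on $[-n,n]$, in all coefficients of degree $\le n$ and their first $n$ derivatives. Letting $n\to\infty$ proves the first claim.

For large $|\mu|$, the series $p_\pm(z)$ converge at the solutions of $z^k=\mu$ and $z^{-m}=\mu$, respectively. They have nonzero derivatives there and give all $N$ roots of $\la(p)=\mu$. By \eqref{psi0}, each $\phi_i$ is then a linear combination of values of $\psi$ and $\bar\psi$. The second claim follows from Proposition \ref{pvert} by induction on the size of the Wronskian, the required series being convergent coefficientwise.
\end{proof}

In particular, a polynomial differential-difference identity among the coefficients of $W$ and $\bar W$ holds for all tau-functions as soon as it holds for solitons.

\section{Conclusion}\label{s6}

We have shown that the Darboux orbit of any tau-function of the EBTH, taken with periodic factors, is dense. More precisely, it reproduces any other tau-function exactly on a bounded interval and to a finite order, in a linear number of steps. We have also computed the initial tau-function asked for in \cite{BY18}. The vertex operators $\Gamma_\pm$, applied to it, generate all tau-functions in the limit.

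Our proof uses cutoff functions of $s$, and it gives no control over convergence in the times. We do not know whether tau-functions that are entire in $s$ can be approximated by solitons uniformly on compact subsets of $\C$. It would also be interesting to find the best constant in Theorem \ref{tmain}, since Proposition \ref{plow} determines only the order of growth.

Finally, our eigenfunctions are complex valued, and this is used both to trivialize line bundles on the circle and to remove zeros. Which real tau-functions are limits of real nonsingular solitons with a prescribed spectrum remains an open question.

\end{document}
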